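\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{sat}{Theorem}
\newtheorem{lem}[sat]{Lemma}
\newtheorem{prop}[sat]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\newcommand{\BF}{\mathbb F}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CG}{\mathcal G}
\newcommand{\CF}{\mathcal F}
\newcommand{\CS}{\mathcal S}
\newcommand{\CD}{\mathcal D}
\newcommand{\CR}{\mathcal R}
\newcommand{\CX}{\mathcal X}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[]{Homomorphisms between graphs of free splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the free splitting graph of a finitely generated free product of complexity at least $4$ determines the group, and that all its automorphisms come from the group. With two further exceptions, we also show that every non-degenerate edge-preserving map to a free splitting graph of no larger complexity comes from a group homomorphism. For $\BF_n$ with $n\ge3$, every edge-preserving self-map is induced by an outer automorphism, and the same holds on an exhausting family of finite subgraphs.
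\end{abstract}
\maketitle

Let $G$ be a finitely generated group, written as a free product
\begin{equation}\label{eq:G}
G=G_1*\dots*G_k*\BF_N
\end{equation}
of non-trivial groups $G_j$ and a free group, and let $\CF$ be the set of conjugacy classes of the $G_j$. The {\em free splitting graph} $\CG=\CG(G,\CF)$ has a vertex for each one-edge free splitting of $G$ in which all the $G_j$ are elliptic, and an edge for each pair of distinct such splittings with a common refinement; compare \cite{HM}. The group $\Out(G,\CF)$ of outer automorphisms preserving $\CF$ acts on it. If \eqref{eq:G} is a Grushko decomposition, then $\CG$ is the graph of all one-edge free splittings of $G$ and $\Out(G,\CF)=\Out(G)$. We write $\CG_n$ for the graph of $\BF_n$ with $\CF=\emptyset$. Set
$$\xi=3N+2k-3,\qquad s=2N+k,$$
and call $\xi$ the {\em complexity}. Primed letters refer to a second pair $(G',\CF')$.

Aramayona and Souto \cite{AS} proved that $\Aut(\CG_n)=\Out(\BF_n)$ for $n\ge3$, that is, for $\xi\ge4$. Our first result extends this to all free products in the same range.

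\begin{sat}\label{iso}
If $\xi,\xi'\ge4$, then every isomorphism $\CG\to\CG'$ is induced by an isomorphism $(G,\CF)\to(G',\CF')$, unique up to conjugation. In particular, $\Aut(\CG)=\Out(G,\CF)$.
\end{sat}

Most of Theorem \ref{iso} comes from a statement about {\em graph homomorphisms}, meaning maps which send adjacent vertices to adjacent vertices. These need not be injective, even locally. Call a group homomorphism $\phi:G\to G'$ {\em admissible} if there are decompositions \eqref{eq:G} representing $\CF$ and $\CF'$, with $(N',k')=(N,k)$, such that $1\ne\phi(G_j)\subset G_j'$ for all $j$ and $\phi$ maps the free part of the first isomorphically onto that of the second. Such a $\phi$ induces a graph homomorphism $\phi_*:\CG\to\CG'$. A {\em $j$-leaf} is a vertex of $\CG$ of the form $G=G_j*B$.

\begin{sat}\label{hom}
Suppose that $s\ge5$ and $4\le\xi'\le\xi$. For every graph homomorphism $f:\CG\to\CG'$, exactly one of the following holds:
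\begin{enumerate}
\item For some $j$, the map $f$ sends all $j$-leaves to a single vertex.
\item $f=\phi_*$ for an admissible homomorphism $\phi$, which is unique up to conjugation.
\end{enumerate}
\end{sat}

In case (1) the image of $f$ has diameter at most $2$. For free groups this case is void, and finitely many vertices suffice to reach the conclusion:

\begin{sat}\label{finite}
For $n\ge3$, every graph homomorphism $\CG_n\to\CG_n$ is induced by an element of $\Out(\BF_n)$. Moreover, every finite subgraph of $\CG_n$ lies in a finite subgraph $\CX$ such that every graph homomorphism $\CX\to\CG_n$ is the restriction of a unique element of $\Out(\BF_n)$.
\end{sat}

None of the bounds $\xi\ge4$, $s\ge5$, $\xi'\le\xi$ and $n\ge 3$ can be relaxed in general, as we explain at the end.

Bering and Leininger \cite{BL} proved Theorem \ref{finite} for locally injective maps. For curve graphs, edge-preserving maps were treated by Hern\'andez Hern\'andez \cite{HH}. The theorem of \cite{AS} has also been adapted to graphs of non-separating splittings \cite{Pandit,HW}, to sphere complexes with boundary or of infinite type \cite{HKRSU}, and by Guerch \cite{Guerch} to free products of at least four copies of $\BZ/2\BZ$. We know of no earlier result of this kind for general factors $G_j$.

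Here is the plan. The Petersen graph is the only link of codimension 2 which is not bipartite, so a homomorphism has to preserve it. This forces the link of a rose to be mapped isomorphically. Collapsing a leaf of a rose produces a link which encodes the multiplication of $G_j$, and from these links we assemble $\phi$. A connectivity argument then gives $f=\phi_*$. The use of the link of a rose, and a trick in the proof of Theorem \ref{finite}, are taken from \cite{BL}. The way a group is recovered in Lemma \ref{dowling} goes back to Dowling's work on his lattices \cite{Dowling}. Unlike \cite{AS}, we do not use the Bridson--Vogtmann theorem \cite{BV}.

\section{}
Until the final examples, all complexities are at least $4$. Thus $s\ge4$, with equality only if $(N,k)$ is $(0,4)$ or $(1,2)$.

A {\em splitting} is a minimal action of $G$ on a simplicial tree other than a point, without inversions, with trivial edge stabilizers and with every $G_j$ elliptic, up to equivariant isomorphism. Unless the tree is mentioned, edges, vertices and valences are those of the quotient graph of groups, in which we erase the vertices of valence 2 with trivial group. A splitting is {\em Grushko} if its non-trivial vertex groups are conjugates of the $G_j$. We rely on the following standard facts:
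\begin{itemize}
\item Each edge of a splitting gives a vertex of $\CG$, by collapsing the other edges. Distinct edges give distinct vertices, and every non-empty finite clique of $\CG$ arises from exactly one splitting; see \cite[Theorem 2.5]{SS} and \cite[Appendix A]{GL-jsj}. We identify splittings with cliques, so that collapsing means passing to a subset.
\item Any two Grushko splittings are joined by a finite sequence of Grushko splittings in which, of two consecutive terms, one contains the other. This is the connectedness of outer space; see \cite{Forester,GL-def}.
\item Every splitting lies in a maximal one, called a {\em chamber}. A chamber has $\xi$ edges, $s-2$ {\em trivalent} vertices with trivial group, and $k$ {\em terminal} vertices, of valence 1, whose groups are conjugate to $G_1,\dots,G_k$.
\end{itemize}

The {\em link} $\lk\sigma$ of a splitting $\sigma$ is the subgraph of $\CG$ spanned by the vertices adjacent to all elements of $\sigma$. Its vertices are the ways of blowing up a vertex of $\sigma$ to an edge, and it is the join of the contributions of the vertices of $\sigma$. Trivalent and terminal vertices contribute nothing. Two other contributions will be important.

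A vertex with trivial group and set of half-edges $X$ contributes the graph $\CS(X)$. Its vertices are the partitions $[P]=\{P,X\setminus P\}$ with both parts of size at least 2. Two distinct partitions are adjacent if a part of one lies in a part of the other. We write $[x,y]$ for $[\{x,y\}]$, and so on. Maximal cliques are trivalent trees whose ends are labelled by $X$, and any two are joined by a sequence of {\em flips}, each of which changes one edge. For $|X|=5$ we get the Petersen graph. For $|X|\ge5$, every automorphism of $\CS(X)$ is induced by a unique permutation of $X$ \cite[Section 2]{BL}.

\begin{lem}\label{perm}
Let $|X|\ge5$, and let $\theta$ be a permutation of $X$ fixing a vertex $e$ of $\CS(X)$ and all its neighbors. Then either $\theta$ is trivial, or $e=[x,y]$ and $\theta$ is the transposition of $x$ and $y$.
\end{lem}
\begin{proof}
If $Q$ is a part of $e$ with $|Q|\ge3$, then $\theta$ preserves every 2-element subset of $Q$, and so fixes $Q$ pointwise. At least one part is this large.
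\end{proof}

Next consider a vertex whose group $H$ is conjugate to some $G_j$, with set of half-edges $Z$. Lifting each half-edge, we identify the directions at the $H$-fixed vertex of the tree with $H\times Z$. A blow-up pulls a set of directions $\{(a_z,z):z\in P\}$ and its translates onto new vertices with trivial group. Hence the contribution is the following graph $\CD(H,Z)$. Its vertices are the pairs $(P,a)$, where the {\em support} $P\subset Z$ has at least 2 elements and $a\in H^P$ is taken up to left multiplication by constants. Two distinct vertices are adjacent if their supports are disjoint or one is a restriction of the other. For $a\in H^Z$ we abbreviate $(P,a|_P)$ to $(P,a)$.

\begin{lem}\label{dowling}
Let $|Z|\ge3$, and let $f:\CD(H,Z)\to\CD(H',Z)$ be a graph homomorphism which preserves supports and sends $(Z,1)$ to $(Z,1)$. Then there is a group homomorphism $\rho:H\to H'$ with $f(P,a)=(P,\rho\circ a)$ for all $(P,a)$.
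\end{lem}
\begin{proof}
Write $f(Z,a)=(Z,F(a))$. By adjacency, $f(P,a)=(P,F(a))$ for every $P$. Taking $P=\{y,z\}$, we obtain functions $\rho_{yz}:H\to H'$ with
$$F(a)_y^{-1}F(a)_z=\rho_{yz}(a_y^{-1}a_z),\qquad\rho_{yz}(1)=1.$$
For distinct $y,z,w$ it follows that $\rho_{yz}(g)\rho_{zw}(h)=\rho_{yw}(gh)$. Setting $h=1$ and then $g=1$ gives $\rho_{yz}=\rho_{yw}=\rho_{zw}$. So all these functions coincide, and they are a homomorphism.
\end{proof}

An edge of a chamber $T$ is a loop, a leaf, or an {\em inner edge}, which joins two distinct trivalent vertices. There is exactly one $j$-leaf for each $j$, namely the edge at the $j$-th terminal vertex. The {\em panel} of $e\in T$ is $\lk(T\setminus\{e\})$. It is a graph without edges. It consists of $e$ alone if $e$ is a loop, of $e$ and its two flips if $e$ is inner, and of $j$-leaves, in bijection with $G_j$, if $e$ is the $j$-leaf. In the last case we call it the {\em $j$-panel} of $T$.

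For two edges $e,e'$ of $T$, the link of $T\setminus\{e,e'\}$ is as follows:
\begin{itemize}
\item[(a)] If $e,e'$ have no common vertex, it is the join of their panels.
\item[(b)] If $e,e'$ are inner edges with exactly one common vertex, it is the Petersen graph. We call such a pair a {\em wedge}.
\item[(c)] If they are a $j$-leaf and an inner edge with a common vertex, it is $\CD(G_j,Z)$ with $|Z|=3$. This graph is bipartite, by size of support. It has no 4-cycle, since two restrictions determine $(Z,a)$. It has a 6-cycle, through $a=(1,1,1),(g,1,1),(g,g,1)$ with $g\ne1$.
\item[(d)] If they are an $i$-leaf and a $j$-leaf with a common vertex, it is the Bass--Serre tree of $G_i*G_j$. Indeed, a blow-up is the choice of a vertex of that tree at which to attach the remaining edge.
\item[(e)] If they form a bigon, or are a loop and an inner edge with a common vertex, it is a line with one extra edge at each vertex. Indeed, the collapsed vertex has an infinite cyclic group $\langle t\rangle$ and two half-edges, with lifts $p,q$. For each $m\in\BZ$ there are a non-separating blow-up $A_m$ and a separating one $S_m$ in which $p$ and $t^mq$ start at the same vertex. The edges of the link are $A_mA_{m+1}$ and $A_mS_m$.
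\end{itemize}
Since $\xi\ge4$, there are no other cases.

A {\em rose} is a splitting $R$ obtained from a chamber by collapsing a spanning tree of the graph of trivalent vertices. It consists of $N$ loops and of leaves $L_1,\dots,L_k$, all attached to a {\em center} with trivial group. Let $X$ be the set of the $s$ half-edges at the center, and $x_j\in X$ that of $L_j$. Then $\lk R=\CS(X)$.

Choose a lift $v$ of the center, and identify $X$ with the set of edges of the tree issuing from $v$. Replace $G_j$ by the conjugate which fixes the far end of $x_j$. For each loop $A$, with half-edges $\alpha_\pm$, let $t_A$ be the element which takes $\alpha_-$ to the reverse of $\alpha_+$. The $G_j$ and the $t_A$ form a decomposition as in \eqref{eq:G}. With $Z=X\setminus\{x_j\}$ we have
$$\lk(R\setminus\{L_j\})=\CD(G_j,Z),\qquad L_j=(Z,1).$$
For $a\in G_j^Z$, put $L_j(a)=(Z,a)$, and let $R_j(a)$ be the rose obtained from $R$ by replacing $L_j$ with $L_j(a)$. We again denote its set of central half-edges by $X$. For $P\subsetneq Z$, the vertex $[P]$ of $\lk R_j(a)$ is $(P,a)$. In a chamber containing $R$, the trivalent end of $L_j$ divides $Z$ into two non-empty sets $P$ and $Z\setminus P$, and the $j$-panel is
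\begin{equation}\label{eq:panel}
\{L_j(a):a\text{ is constant on }P\text{ and equal to }1\text{ on }Z\setminus P\}.
\end{equation}

We use two moves on roses. If $a$ is trivial away from one element $y\in Z$, then $R_j(a)$ is a {\em $j$-twist of $R$ along $y$}. If $e\in\lk R$ separates the two half-edges of a loop $A$, then replacing $A$ by $e$ is an {\em exchange}.

\begin{lem}\label{connected}
Any two roses are joined by a sequence of exchanges and twists. Moreover, for each $m\in\{1,\dots,k\}$:
\begin{enumerate}
\item $R$ and $R_j(a)$ are joined by $j$-twists, none of which is along $x_m$.
\item Two roses related by an exchange, or by a twist not along $x_m$, lie in chambers with the same $m$-panel.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), change one coordinate of $a$ at a time. If $j\ne m$, first normalize $a$ so that $a_{x_m}=1$.

For (2), roses related by an exchange lie in a common chamber. For a $j$-twist along $y\ne x_m$, take a chamber containing $R$ and $[x_j,y]$, and replace $L_j$ by $L_j(a)$. This does not change the $m$-panel: that is clear if $j=m$, and follows from (a) otherwise.

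Finally, any two maximal cliques of $\CS(X)$ or of $\CD(H,Z)$ are joined by a sequence of changes of one element. In $\CD(H,Z)$ with $|Z|\ge3$, one flips until the clique contains $(Z\setminus\{z\},a)$, and then changes $a_z$ in $(Z,a)$. So the same holds for chambers containing a given Grushko splitting, and hence for all chambers. Two chambers differing in an inner edge contain a common rose. Two differing in a $j$-leaf contain roses $R$ and $R_j(a)$. Two roses in the same chamber correspond to two spanning trees, and so are joined by exchanges.
\end{proof}

\section{}
We now construct the maps $\phi_*$ and characterize them by a local property.

Let $\phi:G\to G'$ be admissible. Then $G'$ is the pushout of $G$ and the groups $G_j'$ over the groups $G_j$. This remains true if $G_j$ and $G_j'$ are conjugated by $g$ and $\phi(g)$. Given a splitting $T$, conjugate each $G_j$ into a vertex group, and replace every vertex group by the corresponding pushout. The result is a graph of groups with the same underlying graph and with fundamental group $G'$. Its Bass--Serre tree $\phi_*T$ does not depend on the choices: it is the quotient of $G'\times_GT$ in which each $G_j'$ is made to fix the point fixed by $G_j$.

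There is a natural $\phi$-equivariant simplicial map $h:T\to\phi_*T$ of trees, and the construction commutes with collapses. In a Grushko splitting it just replaces each $G_j$ by $G_j'$. So it takes chambers to chambers, and defines a graph homomorphism $\phi_*:\CG\to\CG'$. When $\phi$ is an isomorphism of pairs, this is the usual induced map. The construction also makes sense if $\phi$ kills some $G_j$, and then gives examples of case (1) of Theorem \ref{hom}.

Say that a graph homomorphism $f:\CG\to\CG'$ is {\em regular} at a rose $R$ if $R'=f(R)$ is a rose and there is a bijection $\beta:X\to X'$ with the following properties.
\begin{itemize}
\item[(R1)] $\beta$ sends the central half-edges of each $e\in R$ onto those of $f(e)$, and $f[P]=[\beta P]$ on $\lk R$.
\item[(R2)] Number the factors of $G'$ so that $f(L_j)=L_j'$. For each $j$ there is a non-trivial homomorphism $\rho_j:G_j\to G_j'$ such that
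$$f(P,a)=(\beta P,\rho_j\circ a\circ\beta^{-1})\quad\text{on }\lk(R\setminus\{L_j\}).$$
\end{itemize}
The bijection $\beta$ in (R1) is unique. This is clear if $s\ge5$ or $N=0$, and for $(N,k)=(1,2)$ reversing the loop moves $[\alpha_+,x_1]$. Once lifts $v,v'$ of the centers are chosen, \eqref{eq:panel} shows that $\rho_j$ is determined by the restriction of $f$ to the $j$-panel of any one chamber containing $R$.

Two maps {\em agree at $R$} if they coincide on $R$, on $\lk R$ and on every $\lk(R\setminus\{L_j\})$.

\begin{lem}\label{local}
If $\phi$ is admissible, then $\phi_*$ is regular at every rose. Conversely, if $f$ is regular at $R$, then there is an admissible $\phi$, unique up to conjugation, such that $f$ and $\phi_*$ agree at $R$.
\end{lem}
\begin{proof}
If a blow-up of a splitting $\sigma$ pulls a set of directions onto a new vertex with trivial group, then the corresponding blow-up of $\phi_*\sigma$ does the same with the images of these directions under $h$. Taking $v'=h(v)$, we see that $\phi_*$ is regular at $R$, with $\beta$ induced by $h$ and $\rho_j=\phi|_{G_j}$. Since $G'$ acts freely on the edges of the tree, we also have $\phi(t_A)=t_{\phi_*A}$, with loops oriented by $\beta$. So $\phi$ is determined by $\beta$ and the $\rho_j$ once it is conjugated so that $h(v)$ is a prescribed lift of the center. This proves uniqueness. For existence, define $\phi$ by $\phi|_{G_j}=\rho_j$ and $\phi(t_A)=t_{f(A)}$.
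\end{proof}

\begin{prop}\label{global}
If $f$ is regular at every rose, then $f=\phi_*$ for an admissible $\phi$, unique up to conjugation.
\end{prop}
\begin{proof}
By Lemma \ref{local}, $f$ agrees at some rose with a map $\bar f=\phi_*$, and $\phi$ is unique up to conjugation. Every vertex of $\CG$ lies in a rose or in its link. So, by Lemma \ref{connected}, it is enough to show that agreement at $R$ is inherited under the two moves. We use the following consequence of the remarks after (R2):
\begin{itemize}
\item[(*)] If $f$ and $\bar f$ coincide on a rose, on its link, and on the $m$-panel of one chamber containing it, then they coincide on the link of the splitting obtained by collapsing its $m$-leaf.
\end{itemize}

Let $R_1$ be obtained from $R$ by exchanging $A$ for $e$. The maps coincide on $R_1$, on the vertex $A$ of $\lk R_1$, and on its neighbors there, since these form $\lk(R\cup\{e\})$. Their bijections at $R_1$ thus differ by a permutation $\theta$ which only reverses loops, and which fixes the partition $A$ and its neighbors. Each part of $A$ contains exactly one half-edge of $e$, so no part is the pair of half-edges of a loop. If $s\ge5$, Lemma \ref{perm} gives $\theta=1$. If $s=4$, then $e$ is the only loop and reversing it moves $A$, so again $\theta=1$. The maps therefore coincide on $\lk R_1$. Applying (*) to a chamber containing $R$ and $R_1$, we see that they agree at $R_1$.

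Now fix $j$. The maps coincide on $\lk(R\setminus\{L_j\})$, hence on every $R_j(a)$ and its link. Given $m$, join $R$ to $R_j(a)$ as in Lemma \ref{connected}(1), and apply Lemma \ref{connected}(2) and (*) at each step. As $m$ is arbitrary, the maps agree at $R_j(a)$.
\end{proof}

\section{}
In this section and the next, $s\ge5$, $\xi'\le\xi$, and $f:\CG\to\CG'$ is a graph homomorphism. Since $f$ is injective on cliques, $\xi'=\xi$ and $f$ sends chambers to chambers. It also maps $\lk\sigma$ into $\lk f(\sigma)$ for each splitting $\sigma$.

\begin{lem}\label{wedge}
If $e,e'$ form a wedge in a chamber $T$, then $f(e),f(e')$ form a wedge in $f(T)$, and $f$ maps $\lk(T\setminus\{e,e'\})$ isomorphically onto $\lk f(T\setminus\{e,e'\})$. Consequently, $f$ sends the inner edges of $T$ to inner edges of $f(T)$, and their panels bijectively to panels.
\end{lem}
\begin{proof}
The Petersen graph contains a 5-cycle, while the links of types (a), (c), (d), (e) are bipartite. So the target link is a Petersen graph too. Any two vertices of the Petersen graph lie on a 5-cycle, and a homomorphism to a graph without triangles is injective on 5-cycles. Hence $f$ is injective on the link, and is an isomorphism by finiteness.

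For the last claim, the trivalent vertices of $T$ span a connected graph with $s-2\ge3$ vertices. So every inner edge $e$ belongs to a wedge $e,e'$, and the panel of $e$ is the set of neighbors of $e'$ in the Petersen graph.
\end{proof}

\begin{lem}\label{rose}
If $R$ is a rose, then $f(R)$ has a vertex with trivial group and valence $s$, which we call its center, and all its other vertices are trivalent or terminal. There is a unique bijection $\beta$ from $X$ to the set of half-edges at this center such that $f[P]=[\beta P]$ on $\lk R$.
\end{lem}
\begin{proof}
Let $T\supset R$ be a chamber. Then $Y=T\setminus R$ is a tree with $s-3\ge2$ edges. By Lemma \ref{wedge}, $f(Y)$ is a connected union of inner edges of $f(T)$, and the family of chambers $\{f(T):T\supset R\}$ is closed under flipping edges not in $f(R)$.

Suppose that $f(Y)$ contains a cycle. A suitable flip of an edge of the cycle shortens it by one. Repeating this, we reach a chamber of the family with a loop outside $f(R)$, which is impossible. So $f(Y)$ is a tree, and collapsing it gives a vertex of valence $s$. Thus $\lk f(R)=\CS(X')$ with $|X'|=s$.

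The maximal cliques of $\CS(X')$ are connected by flips, so all of them are images of maximal cliques of $\CS(X)$. Hence $f:\CS(X)\to\CS(X')$ is onto. As these are isomorphic finite graphs, it is an isomorphism, and so is induced by a unique bijection.
\end{proof}

In particular, for every chamber $T\supset R$ the tree $f(T\setminus R)$ is a copy of $T\setminus R$, with the half-edges of $X$ attached according to $\beta$.

\begin{lem}\label{loop}
If $A$ is a loop of $R$ with half-edges $\alpha_\pm$, then $f(A)$ is a loop at the center of $f(R)$ with half-edges $\beta(\alpha_\pm)$.
\end{lem}
\begin{proof}
Suppose that $f(A)$ has at most one half-edge at the center. Interchanging $\alpha_\pm$ if needed, choose distinct $x,y\in X\setminus\{\alpha_\pm\}$ such that this half-edge, if it exists, is $\beta(\alpha_+)$ or $\beta(x)$. Let $T$ be a chamber containing $R$, $[\alpha_+,x]$ and $e=[\alpha_-,y]$. The vertex $u$ carrying $\alpha_+$ and $x$ is not an endpoint of $e$, because $s\ge5$. So $A$ and $e$ form a wedge. However, $f(A)$ can meet the tree $f(T\setminus R)$ only at the vertex corresponding to $u$, and so does not meet $f(e)$. This contradicts Lemma \ref{wedge}.

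Thus $f(A)$ has two central half-edges $\beta(p),\beta(q)$. If $T$ is any chamber containing $R$ and $[p,q]$, then $f(A)$ is a loop of $f(T)$. By Lemma \ref{wedge}, $A$ is a loop of $T$, which means that $[\alpha_+,\alpha_-]\in T$. If this edge were not $[p,q]$, we could flip it and get a contradiction. So $\{p,q\}=\{\alpha_+,\alpha_-\}$.
\end{proof}

For later use, put $B(R)=R\cup\lk R$. The proof of Lemma \ref{rose} only needs $f$ to be defined on the subgraph spanned by $B(R)$. Since every wedge extends to a spanning tree, the proof of Lemma \ref{loop} only needs the subgraphs $B(R_1)$ for the roses $R_1$ lying in a common chamber with $R$.

\section{}
It remains to understand the leaves. Fix a rose $R$ and an index $j$, and write
$$x=x_j,\quad Z=X\setminus\{x\},\quad\sigma=R\setminus\{L_j\},\quad L(a)=L_j(a),\quad R(a)=R_j(a).$$
Let $\beta_a$ be the bijection given by Lemma \ref{rose} for $R(a)$. Call $a,b\in G_j^Z$ {\em $z$-close} if they coincide away from $z\in Z$.

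\begin{lem}\label{leaf}
One of the following holds:
\begin{itemize}
\item[(i)] $f(L(a))$ does not depend on $a$.
\item[(ii)] For no $a$ does $f(L(a))$ have a half-edge at the center of $f(R(a))$.
\item[(iii)] Each $f(L(a))$ is a leaf with central half-edge $\beta_a(x)$. The restriction $\beta_a|_Z$, viewed as a map to the half-edges of $f(\sigma)$, does not depend on $a$. On $\lk\sigma$, the map $f$ is given by the formula in {\rm(R2)} for a non-trivial homomorphism $\rho_j$.
\end{itemize}
Moreover, {\rm(i)} holds whenever some $f(L(a))$ has a half-edge in $\beta_a(Z)$.
\end{lem}
\begin{proof}
We begin with the last claim. Suppose that $\beta_a(y)$ is a half-edge of $f(L(a))$ for some $y\in Z$, and let $b$ be $z$-close to $a$ with $z\ne y$. Choose a chamber $T$ containing $R(a)$ and $[x,z]$. The tree $T\setminus R(a)$ has at least two edges, so the vertex carrying $y$ lies on an edge $e\ne[x,z]$ of this tree. Let $e_1$ be a flip of $e$. The edges of the tree, as well as $e_1$, have the form $(P,a)$ with $z\notin P$, and so are adjacent to $L(b)$. Therefore
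$$f(L(a)),\ f(e),\ f(L(b)),\ f(e_1)$$
is a closed path in the link of $f(T\setminus\{L(a),e\})$, and $f(e)\ne f(e_1)$ by Lemma \ref{wedge}. As $f(e)$ is an inner edge sharing a vertex with $f(L(a))$, this link is of type (b), (c) or (e), and has no 4-cycle. Hence $f(L(b))=f(L(a))$.

The permutation $\beta_b^{-1}\beta_a$ is now defined, and it fixes $[x,z]$ and all its neighbors. By Lemma \ref{perm}, $\beta_b(y)=\beta_a(y)$, so the argument can be repeated starting from $b$. Every $L(b)$ can be reached from $L(a)$ by changing coordinates other than $y$. This proves (i).

Assume now that (i) and (ii) both fail. By the above, some $f(L(a))$ has exactly one central half-edge. Its other end is trivalent or terminal. Collapsing it, we see that $f(\sigma)$ has a vertex with set of half-edges $W$, say, such that
$$\lk f(\sigma)=\CS(W),\ |W|=s+1,\quad\text{or}\quad\lk f(\sigma)=\CD(H',W),\ |W|=s-1.$$
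For every $a$, the blow-up $f(L(a))$ must create a vertex of valence $s$ with trivial group. So it is a partition with a part of size 2 in the first case, and has support $W$ in the second. In both cases it has a central half-edge, which must be $\beta_a(x)$ because (i) fails. Thus $\beta_a(Z)\subset W$. In the first case $f(L(a))=[\beta_aZ]$ and $f(P,a)=[\beta_aP]$, and in the second $f(P,a)$ has support $\beta_aP$. In either case, for $|P|=2$ the set $\beta_aP$ depends only on the vertex $(P,a)$.

We claim that $\beta_a|_Z$ does not depend on $a$. If $a$ and $b$ are $y$-close, then $\beta_aP=\beta_bP$ for all 2-element subsets $P$ of $Z\setminus\{y\}$. That set has at least 3 elements, so $\beta_a=\beta_b$ on it. To deal with $y$, write $b_y=ga_y$, pick $z\ne y$, and let $c$ be obtained from $b$ by replacing $b_z$ with $gb_z$. Then $c$ is $z$-close to $b$, and $(\{y,z\},c)=(\{y,z\},a)$. Hence
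$$\beta_b(y)=\beta_c(y)\in\{\beta_a(y),\beta_a(z)\}.$$
Since $\beta_a(z)=\beta_b(z)$, we get $\beta_b(y)=\beta_a(y)$, and the claim follows.

In the first case the claim makes $f(L(a))=[\beta_aZ]$ constant, contrary to our assumption. So we are in the second case. Identify $W$ with $Z$ by $\beta_1$, and choose the lifts of half-edges so that $f(L(1))=(Z,1)$. Then Lemma \ref{dowling} gives the formula in (R2), and $\rho_j$ is non-trivial because (i) fails.
\end{proof}

\begin{prop}\label{regular}
If there is no $j$ such that $f$ is constant on the set of $j$-leaves, then $f$ is regular at every rose.
\end{prop}
\begin{proof}
For a rose $R$, let $d_m(R)$ be the number of half-edges of $f(L_m)$ at the center of $f(R)$. By Lemma \ref{loop}, the images of the loops account for $2N$ of the $s$ central half-edges. Therefore
\begin{equation}\label{eq:count}
d_1(R)+\dots+d_k(R)=k.
\end{equation}

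We claim that $d_m(R)$ does not depend on $R$. Suppose first that $R$ and $R_1$ lie in a chamber $T$. By Lemma \ref{loop}, the image of every edge of $T$ other than a leaf has both ends on the tree $f(T\setminus R)$, and likewise for $R_1$. So the two trees have the same vertices, and $d_m(R)=d_m(R_1)$.

Next compare the roses $R_j(a)$, using Lemma \ref{leaf}. In case (i) they all have the same image. In case (ii), collapsing $f(L(a))$ does not affect the center, which is then the only vertex of $f(\sigma)$ of valence at least 5. So the central half-edges do not depend on $a$. In case (iii), the central half-edges are one half-edge of $f(L(a))$ and a fixed set of half-edges of $f(\sigma)$. In each case the numbers $d_m$ are unchanged, and the claim follows from Lemma \ref{connected}.

Observe that, for given $m$, case (i) cannot hold for $(R,m)$ for all roses $R$. Otherwise no move would change $f(L_m)$, and $f$ would be constant on $m$-leaves. By the last sentence of Lemma \ref{leaf}, this rules out $d_m=2$. Hence \eqref{eq:count} gives $d_m=1$ for all $m$, and case (ii) never occurs.

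So for each $m$, case (iii) holds for some pair $(R,m)$. By \eqref{eq:panel}, $f$ is non-constant on the $m$-panel of every chamber containing $R$ in case (iii), and is constant on all these panels in case (i). Lemma \ref{connected} now shows that (iii) holds for every rose. Together with Lemmas \ref{rose} and \ref{loop}, this says that $f$ is regular at every rose.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
If (1) fails, then (2) holds by Propositions \ref{regular} and \ref{global}. The two cases exclude each other because, by (R2) and \eqref{eq:panel}, the map $\phi_*$ is non-constant on $j$-panels.
\end{proof}

\section{}
We can now deduce the first theorem of the note:

\begin{named}{Theorem \ref{iso}}
If $\xi,\xi'\ge4$, then every isomorphism $\CG\to\CG'$ is induced by an isomorphism $(G,\CF)\to(G',\CF')$, unique up to conjugation. In particular, $\Aut(\CG)=\Out(G,\CF)$.
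\end{named}

\begin{proof}
Let $f:\CG\to\CG'$ be an isomorphism. Comparing cliques gives $\xi=\xi'$, and replacing $f$ by $f^{-1}$ if needed we may assume that $s\ge s'$. It suffices to show that $f$ is regular at every rose. Indeed, Proposition \ref{global} then gives $f=\phi_*$, with $\phi$ unique up to conjugation. Since $f$ maps panels bijectively to panels, each $\rho_j$ is bijective, and so $\phi$ is an isomorphism of pairs.

If $s\ge5$, Proposition \ref{regular} applies. Otherwise $s=s'=4$, and $(N,k)=(N',k')$ is $(0,4)$ or $(1,2)$. Among the links (a)--(e), those of type (d) are the only trees without vertices of valence 1. So $f$ and $f^{-1}$ preserve the property that two edges of a chamber are leaves with a common vertex. As $k\ge2$, every leaf belongs to such a pair in some chamber, and hence $f$ and $f^{-1}$ preserve leaves. They also preserve inner edges, which are the edges other than leaves whose panels have three elements. When $s=4$, a rose is a chamber with one inner edge removed. So the image of a rose $R$ is a rose.

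Let $\beta(x_j)$ be the central half-edge of $f(L_j)$. The partition $[x_i,x_j]$ is the only $e\in\lk R$ such that $L_i$ and $L_j$ have a common vertex in $R\cup\{e\}$. Hence $f[x_i,x_j]=[\beta x_i,\beta x_j]$, which proves (R1) if $k=4$. If $k=2$, the other two vertices of $\lk R$ are $[\alpha_+,x_1]$ and $[\alpha_-,x_1]$, and (R1) holds for one of the two ways of extending $\beta$ to $\alpha_\pm$.

Finally, $f$ restricts to an isomorphism $\CD(G_j,Z)\to\CD(G_j',\beta Z)$ with $|Z|=3$. It preserves the vertices of full support, since these are the leaves. Two other vertices have the same support if and only if they are equal or have no common neighbor. So $f$ induces a map on supports, which by (R1) is the one given by $\beta$. Lemma \ref{dowling} gives the formula in (R2), and $\rho_j$ is non-trivial because $f$ is injective.
\end{proof}

\section{}
We turn to $G=\BF_n$ with $n\ge3$, so that $k=0$ and $s=2n\ge6$. All the sets $B(R)$ are now finite. To stop a homomorphism from folding a finite subgraph along its frontier, we add vertices in pairs that pin each other down, as with the split pairs of \cite{BL}.

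Let $R$ be a rose, let $\alpha_\pm$ be the half-edges of a loop $A$, in either order, and let $y,z\in X\setminus\{\alpha_\pm\}$ be distinct. Exchanging $A$ for $[\alpha_+,y]$ gives a rose in which $y$ and $z$ are still half-edges. Let $S(\alpha_+,y,z)$ be the vertex $[y,z]$ of the link of that rose. Let $B^+(R)$ be the finite subgraph spanned by $B(R)$ and all these vertices.

\begin{lem}\label{pair}
A graph homomorphism $f:B^+(R)\to\CG_n$ which is the identity on $B(R)$ is the identity on $B^+(R)$.
\end{lem}
\begin{proof}
Given $\alpha_+,y,z$, choose two more elements $y',z'$ of $X\setminus\{\alpha_\pm\}$. Refine $R$ by $[\alpha_+,y,y']$ and $[\alpha_-,z,z']$, which coincide if $n=3$. Refine further to a splitting $\tau$ in which all vertices but the two ends of $A$ are trivalent. Apart from $\alpha_\pm$, these two ends carry half-edges $y,y',p$ and $z,z',q$ respectively. Thus
$$\lk(\tau\setminus\{A\})=\CS(\{y,y',p,z,z',q\}).$$
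In this graph $A=[y,y',p]$, and the vertices $S=S(\alpha_+,y,z)$ and $S'=S(\alpha_+,y',z')$ are $[y,z]$ and $[y',z']$.

The map $f$ fixes $\tau$ and $\lk\tau$ pointwise, as both lie in $B(R)$. Now $S$ is adjacent to the vertices $[y',p]$ and $[z',q]$ of $\lk\tau$, and $S'$ is adjacent to $[y,p]$ and $[z,q]$. It follows that
$$f(S)\in\{A,\ [y,z],\ [y,z',q]\},\qquad f(S')\in\{A,\ [y',z'],\ [y',z,q]\}.$$
Of the nine resulting pairs, only $[y,z]$ and $[y',z']$ are adjacent. Since $S$ and $S'$ are adjacent, $f(S)=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
The first claim is the case $k=k'=0$ of Theorem \ref{hom}. For the second, fix a rose $R_0$. By Lemma \ref{connected} there is a finite set $\CR$ of roses, connected by exchanges, which contains every rose lying in a common chamber with $R_0$, and such that the sets $B(R)$ with $R\in\CR$ cover the vertices of the given finite subgraph. Let $\CX$ be the subgraph spanned by the union of the $B^+(R)$ with $R\in\CR$.

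Let $f:\CX\to\CG_n$ be a graph homomorphism. By the remark after Lemma \ref{loop}, Lemmas \ref{rose} and \ref{loop} apply at $R_0$, so $f$ is regular at $R_0$. By Lemma \ref{local}, a unique element of $\Out(\BF_n)$ coincides with $f$ on $B(R_0)$. Composing with its inverse, we may assume that $f$ is the identity on $B(R_0)$.

Suppose that $f$ is the identity on $B(R)$ for some $R\in\CR$. By Lemma \ref{pair} it is the identity on $B^+(R)$. Let $R_1\in\CR$ be obtained from $R$ by exchanging $A$ for $e$. Then $f$ fixes $R_1$ pointwise, and by Lemma \ref{rose} it acts on $\lk R_1$ by a permutation $\theta$ of the half-edges. This permutation fixes the partition $A$ and its neighbors.

If $\theta\ne1$, then by Lemma \ref{perm} the partition $A$ has a part of size 2 and $\theta$ is its transposition. That part consists of a half-edge of $e$ and some $y\in X\setminus\{\alpha_\pm\}$, and $e=[\alpha_+,y]$ in $\lk R$ for a suitable ordering of $\alpha_\pm$. But then $\theta$ moves the vertices $S(\alpha_+,y,z)$ of $B^+(R)$, a contradiction. So $f$ is the identity on $B(R_1)$. Since $\CR$ is connected, $f$ is the identity on $\CX$.
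\end{proof}

We close with the examples promised at the beginning. For $\BF_2$ we have $\xi=3$ and $s=4$. The graph $\CG_2$ is the Farey graph with an extra vertex of valence 2 joined to the two ends of each edge; see \cite{BL}. The automorphism inverting both elements of a basis acts trivially, so Theorem \ref{iso} fails. Send one extra vertex to the third vertex of a Farey triangle on the corresponding edge, and fix all other vertices. This is a non-injective endomorphism, so Theorems \ref{hom} and \ref{finite} fail as well.

To see that the condition $\xi'\le\xi$ is needed, choose non-commuting elements $w_1,w_2\in\BF_n$, neither of which lies in a proper free factor. They are hyperbolic in the tree of every splitting, and their axes share no ray because edge stabilizers are trivial. So the two ends of the axis of $w_1$ and the attracting end of $w_2$ have a median vertex, and collapse maps respect this vertex. Adding a new free generator to its stabilizer turns each splitting of $\BF_n$ into a splitting of $\BF_{n+1}$ with the same underlying graph, compatibly with collapses. The result is a graph homomorphism $\CG_n\to\CG_{n+1}$ which satisfies neither alternative of Theorem \ref{hom}.

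\end{document}
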